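# A single Lyapunov functional for quasilinear wave equations damped near infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watanabe proved small-data global existence and decay for a quadratic quasilinear wave system whose damping may vanish on a bounded set. We give a short proof of both results. One differential inequality for one time-weighted functional yields global existence and the decay rates of all time derivatives. The conclusions are slightly stronger than the original ones.

## 1. The theorem

Let $d\ge1$. For $u:[0,\infty)\times\mathbb R^d\to\mathbb R^d$ consider
$$
u_{tt}-\Delta u+B(x)u_t=\operatorname{div}Q(\nabla u,\nabla u),\qquad (u,u_t)|_{t=0}=(u_0,u_1). \tag{1}
$$
Here $(\nabla u)^i_l=\partial_lu^i$ and $(\operatorname{div}F)^i=\sum_l\partial_lF^i_l$. We assume:

* $B(x)$ is a symmetric nonnegative matrix, smooth and bounded together with all its derivatives, and $B(x)\ge b_0I$ for $|x|\ge R$, where $b_0,R>0$.
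* $Q$ is a bilinear map on real $d\times d$ matrices, and $Q(p,q)\cdot z$ is symmetric in $p,q,z$.

With $Q(p,q)^i_l=\sum N^{ijk}_{lmn}p^j_mq^k_n$, these are the hypotheses (B0)–(B2), (N0), (N1) of [W1]. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R^d)$, and put $L_0=[d/2]+3$.

**Theorem.** *There is $\delta=\delta(d,B,Q)>0$ with the following property. Let $L\ge L_0$ be an integer, and let $(u_0,u_1)\in H^L\times H^{L-1}$ satisfy $\|u_0\|_{H^{L_0}}+\|u_1\|_{H^{L_0-1}}\le\delta$.*

**(a)** *Problem (1) has a solution $u\in\bigcap_{j=0}^LC^j([0,\infty);H^{L-j})$. It is unique in $C([0,\infty);H^L)\cap C^1([0,\infty);H^{L-1})$.*

**(b)** *Suppose also that $f=u_1+Bu_0$ satisfies*
$$
f=\operatorname{div}g\quad\text{for some }g\in L^2. \tag{H}
$$
*Then there is a constant $E_0$, depending on the data, such that for all $t\ge0$,*
$$
\|\partial_t^ku\|_{H^{L-k}}^2+\|\partial_t^{k+1}u\|_{H^{L-k-1}}^2\le E_0(1+t)^{-2k-1}\qquad(0\le k\le L-1), \tag{2}
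$$
$$
\|\nabla\partial_t^ku\|^2+\|\partial_t^{k+1}u\|^2\le E_0(1+t)^{-2k-2}\qquad(0\le k\le L-2), \tag{3}
$$
$$
\|\partial_t^ku\|_\infty^2\le E_0(1+t)^{-2k-1}\qquad(0\le k<L-d/2), \tag{4}
$$
$$
\|\Delta u\|^2\le E_0(1+t)^{-3}. \tag{5}
$$

**(c)** *Each of the following conditions implies* (H):

* (H1) *$d\ge3$ and $f\in L^p$ for some $1\le p\le 2d/(d+2)$;*
* (H2) *$d\ge3$ and $|x|f\in L^2$;*
* (H3) *$d\le2$, $|x|f\in L^1$ and $\int f=0$.*

### Earlier results

Matsumura [Mat] treated quasilinear equations with constant positive damping. For damping localized near infinity, the multiplier method is due to Zuazua [Z], Nakao [N1] and Ikehata [I]. For the linear equation, Nakao obtained energy decay $O(t^{-1})$, and Ikehata obtained $O(t^{-2})$ for weighted data. Nakao [N2] treated a quasilinear equation whose nonlinearity is of cubic order.

For the quadratic system (1), Watanabe [W1, Theorems 1.1 and 1.2] proved global existence with $\delta$ allowed to depend on $L$. Under any one of (H1)–(H3), he proved (2)–(4) for $k\le L-L_0$, and (5) for $L>L_0$. His is the only earlier proof of the full statement that I know. The sequel [W2] covers exterior domains and time-dependent damping, but it assumes smallness in $H^L\times H^{L-1}$ and its rates do not improve with $k$.

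### What is new

The main contribution is the proof. The argument of [W1] rescales the equation and applies multipliers to every mixed derivative $\partial_t^k\nabla^\alpha u$. It estimates the commutators with $B$ and five families of nonlinear terms. It then proves decay by induction on $k$, with two further weighted estimates at each step, each closed by its own absorption argument.

Here the existence estimate and all these decay estimates are replaced by one computation, Proposition 3. There is no rescaling, no Moser inequality and no induction on $k$ for the decay. Only $\partial_t$ is applied to the equation, and it commutes with $B$. Data that are large in $H^L$ are handled by applying the same proposition at late times.

The proof also gives a $\delta$ independent of $L$, wider ranges of $k$, estimate (5) for $L=L_0$, and the single hypothesis (H).

Several ingredients are known.

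* Lemma 1 is the Morawetz-type multiplier estimate of [N1, I, W1], with a cube in place of a ball to shorten the calculation.
* Recovering space derivatives from time derivatives is standard in boundary value problems; see [W2].
* Integrating the equation in time, as in Section 6, goes back to Morawetz [Mo] and is used in [I, W1].
* The gain in decay with each time derivative was studied for linear equations in [RTY].
* Functionals weighted by increasing powers of $t$ with small coefficients are familiar from hypocoercivity [Hé].

Apart from textbook inequalities, we quote only the general facts in Section 2.

## 2. Notation and standard facts

Write $Dv=(v_t,\nabla v)$ and $b(v)=\langle Bv,v\rangle$. The notation $C^jH^m$ means $C^j$ in time with values in $H^m$. The constants $C,c>0$, and those implicit in $\lesssim$ and $\approx$, depend only on $d,B,Q$ and the Sobolev indices in use.

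**Products.** For integers $\alpha,\beta\ge\gamma\ge0$ with $\alpha+\beta-\gamma>d/2$,
$$
\|\varphi\psi\|_{H^\gamma}\lesssim\|\varphi\|_{H^\alpha}\|\psi\|_{H^\beta}. \tag{6}
$$
Leibniz's rule reduces this to $\gamma=0$, where it follows from the Hölder and Sobolev inequalities.

**Friedrichs' lemma** [F]. Let $J_\eta$ be a standard mollifier in $x$, let $a\in W^{1,\infty}$, and let $w\in L^2$. Then $\|[J_\eta,a]w\|_{H^1}\lesssim\|a\|_{W^{1,\infty}}\|w\|$, and the left side tends to $0$ as $\eta\to0$.

**Local theory.** Fix $\kappa>0$ such that the symmetric map $2Q(p,\cdot)$ has norm at most $1/2$ whenever $|p|\le2\kappa$. In the variables $(w,p)=Du$, equation (1) reads
$$
w_t=\operatorname{div}(p+Q(p,p))-Bw,\qquad p_t=\nabla w.
$$
For $|p|<2\kappa$ this system has the positive symmetrizer $\operatorname{diag}(I,\,I+2Q(p,\cdot))$. Since $L-1>d/2+1$, the local existence and continuation theorems for symmetric hyperbolic systems apply ([K]; [Maj, Ch. 2]; [T, Ch. 16]). They use no sign condition on $B$ and give the following.

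> If $(u_0,u_1)\in H^L\times H^{L-1}$ and $\|\nabla u_0\|_\infty<2\kappa$, there is a unique maximal solution $u\in CH^L\cap C^1H^{L-1}$ on an interval $[0,T^*)$ with $\|\nabla u(t)\|_\infty<2\kappa$. If $\|Du(t)\|_{W^{1,\infty}}\le\kappa$ for all $t<T^*$, then $T^*=\infty$.

For this solution put
$$
v_k=\partial_t^ku,\qquad p_k=\nabla v_k,\qquad Q_k=\sum_{i+j=k}\binom ki Q(p_i,p_j).
$$
Differentiating (1) in time gives
$$
v_{k+2}+Bv_{k+1}=\Delta v_k+\operatorname{div}Q_k\qquad(0\le k\le L-1). \tag{7}
$$
By (6), multiplication maps $H^{L-1-i}\times H^{L-1-j}$ continuously into $H^{L-1-k}$ when $i+j=k$. This justifies the successive differentiations and shows that $u\in C^jH^{L-j}$ for $j\le L+1$. The same recursion at $t=0$, with $L_0$ in place of $L$ and $\delta\le1$, gives
$$
\|v_k(0)\|_{H^{L_0-k}}\lesssim\delta\qquad(0\le k\le L_0). \tag{8}
$$

## 3. A linear estimate

Let $h$ be the projection onto the cube $[-R,R]^d$, so that $h_l(x)=\max(-R,\min(x_l,R))$. It is bounded and Lipschitz. Its Jacobian is diagonal, with entries $\chi_l=\mathbf 1_{\{|x_l|<R\}}$. Put $n=\operatorname{div}h=\sum_l\chi_l$. At each point,
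$$
\text{either}\quad n=d\ \text{ and all }\chi_l=1,\qquad\text{or}\quad 0\le n\le d-1\ \text{ and }B\ge b_0I. \tag{9}
$$
In particular, for $v\in H^1$,
$$
\|v\|^2\le b_0^{-1}b(v)+\int n|v|^2=b_0^{-1}b(v)-2\langle v,h\cdot\nabla v\rangle .
$$
Young's inequality then gives
$$
\|v\|^2\lesssim b(v)+\|\nabla v\|^2. \tag{10}
$$

**Lemma 1.** *Let $A\in CW^{1,\infty}\cap C^1L^\infty$ take values in the symmetric linear maps on matrices, with $|A|\le1/2$. Let $F\in CH^1$, and let $v\in CH^1\cap C^1L^2$ solve*
$$
v_{tt}+Bv_t=\operatorname{div}\big((I+A)\nabla v+F\big).
$$
*For a sufficiently large $K=K(d,B)$, the quantity*
$$
G[v]=K\big(\|Dv\|^2+\langle A\nabla v,\nabla v\rangle\big)+4\langle v_t,h\cdot\nabla v\rangle+(2d-1)\big(\langle v_t,v\rangle+\tfrac12b(v)\big)
$$
*satisfies*
$$
G[v]\approx\|v\|^2+\|Dv\|^2,\qquad G[v]'\le-\tfrac12\|Dv\|^2+C\rho, \tag{11}
$$
*where $\rho=(\|A\|_\infty+\|DA\|_\infty)\|Dv\|^2+\|F\|_{H^1}\|Dv\|$.*

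*Proof.* By (10), $|\langle v_t,v\rangle|\le\frac14b(v)+C\|Dv\|^2$. Hence $G[v]\ge\frac14b(v)+(K/2-C)\|Dv\|^2$. For large $K$, this and (10) give the lower bound for $G[v]$. The upper bound is immediate.

Suppose first that $v\in C^2H^2$. Multiply the equation by $2v_t$, by $h\cdot\nabla v$ and by $v$, and integrate by parts:
$$
\begin{aligned}
\big(\|Dv\|^2+\langle A\nabla v,\nabla v\rangle\big)'&=-2b(v_t)+O(\rho),\\
\langle v_t,h\cdot\nabla v\rangle'&=\int\Big(\frac n2\big(|\nabla v|^2-|v_t|^2\big)-\sum_l\chi_l|\partial_lv|^2\Big)-\langle Bv_t,h\cdot\nabla v\rangle+O(\rho),\\
\big(\langle v_t,v\rangle+\tfrac12b(v)\big)'&=\|v_t\|^2-\|\nabla v\|^2+O(\rho).
\end{aligned}
$$
In the middle line no derivative is lost, because the symmetry of $M=I+A$ gives
$$
\langle\operatorname{div}(M\nabla v),h\cdot\nabla v\rangle=\int\Big(\tfrac12(nM+h\cdot\nabla A)\nabla v\cdot\nabla v-\sum_l\chi_l(M\nabla v)_l\cdot\partial_lv\Big).
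$$
Adding the three lines with coefficients $K$, $4$ and $2d-1$, we get
$$
\begin{aligned}
G[v]'={}&-\int\Big((2n-2d+1)|v_t|^2+\sum_l(2d-1-2n+4\chi_l)|\partial_lv|^2\Big)\\
&-2Kb(v_t)-4\langle Bv_t,h\cdot\nabla v\rangle+O(\rho).
\end{aligned}
$$
In both cases of (9), the integrand is at least $|Dv|^2-2d\,b_0^{-1}Bv_t\cdot v_t$. Since $\|Bv_t\|^2\lesssim b(v_t)$, we also have $4|\langle Bv_t,h\cdot\nabla v\rangle|\le\frac12\|\nabla v\|^2+Cb(v_t)$. Taking $K$ large proves (11).

For general $v$, the function $J_\eta v\in C^2H^2$ solves the equation with $J_\eta F$ in place of $F$ and with the extra source $\operatorname{div}[J_\eta,A]\nabla v-[J_\eta,B]v_t$. By Friedrichs' lemma this source tends to $0$ in $L^1_{\rm loc}(dt;L^2)$. Thus the time-integrated identity for $G[J_\eta v]$ passes to the limit. All its terms are continuous in $t$, so $G[v]$ is $C^1$ and (11) holds. ∎

By (7), $v_k$ solves the equation of Lemma 1 with
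$$
A=2Q(p_0,\cdot),\qquad F=F_k:=Q_k-Ap_k .
$$
We use this $A$ from now on. The estimates in the next proof also show that $A$ and $F_k$ have the continuity required in Lemma 1.

## 4. The nonlinear terms

Put $s_0=L_0-1$. Fix an integer $s$ with $s_0\le s\le L-1$, and let $r=\max(s-1,s_0)$. Then
$$
s-1\le r\le s,\qquad r-1>d/2 .
$$
For $0<\varepsilon\le1$ define
$$
\tau=1+\varepsilon t,\qquad X_m(t)=\sum_{k=0}^m\tau^k\|Dv_k(t)\|_{H^{m-k}} .
$$
The constants below are independent of $\varepsilon$.

**Lemma 2.** *We have $\|A\|_\infty+\|DA\|_\infty\lesssim X_r$, and*
$$
\tau^k\big(\|Q_k\|_{H^{s-k}}+\|F_k\|_{H^1}\big)\lesssim X_rX_s\qquad(0\le k\le s), \tag{12}
$$
$$
X_s\lesssim\sum_{k=0}^s\tau^k\|Dv_k\|+X_rX_s. \tag{13}
$$

*Proof.* The bound on $A$ follows from $H^{r-1}\subset L^\infty$.

For $k=0$ we have $F_0=-Q_0$ and $\partial_lQ_0=2Q(p_0,\partial_lp_0)$. Since $H^{s-1}$ is an algebra, $\|Q_0\|_{H^s}\lesssim\|p_0\|_{H^{s-1}}\|p_0\|_{H^s}$. This gives (12) for $k=0$.

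For $k\ge1$, $Q_k$ is a combination of terms $Q(p_i,p_j)$ with $i+j=k$ and $i\le j$, and $F_k$ contains only those with $i\ge1$. It suffices to show
$$
\tau^k\|Q(p_i,p_j)\|_{H^\gamma}\lesssim\big(\tau^i\|p_i\|_{H^{r-i}}\big)\big(\tau^j\|p_j\|_{H^{s-j}}\big)
$$
for $\gamma=s-k$, and also for $\gamma=1$ when $i\ge1$. Both are cases of (6) with $\alpha=r-i$ and $\beta=s-j$:

* Let $\gamma=s-k$. Then $\beta\ge\gamma$, and $\alpha\ge\gamma$ because $j\ge1$. Also $\alpha+\beta-\gamma=r>d/2$.
* Let $\gamma=1$ and $i\ge1$. Then $\beta\ge i\ge1$, and $\alpha\ge1$ because $2i\le s\le r+1<2r$. Also $\alpha+\beta-1\ge r-1>d/2$.

This proves (12).

For (13), let $k<s$ and $m=s-k-1$. By Plancherel's theorem,
$$
\|Dv_k\|_{H^{m+1}}\lesssim\|Dv_k\|+\|\nabla v_{k+1}\|_{H^m}+\|\Delta v_k\|_{H^m}.
$$
Substitute $\Delta v_k$ from (7), and use $\|Bv_{k+1}\|_{H^m}\lesssim\|v_{k+1}\|+\|\nabla v_{k+1}\|_{H^m}$. This gives
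$$
\|Dv_k\|_{H^{s-k}}\lesssim\|Dv_k\|+\|Dv_{k+1}\|_{H^{s-k-1}}+\|Q_k\|_{H^{s-k}} .
$$
Multiply by $\tau^k$, use $\tau^k\le\tau^{k+1}$ in the middle term, and iterate until that term is $\tau^s\|Dv_s\|$. Together with (12), this proves (13). ∎

## 5. The functional

Let $e_k=\|Dv_k\|^2$. For $k<s$, multiplying (7) by $2v_{k+1}\in H^1$ gives the ordinary energy identity
$$
e_k'=-2b(v_{k+1})-2\langle Q_k,p_{k+1}\rangle. \tag{14}
$$
Thus $G[v_k]$ dissipates $e_k$. In turn $e_k$ dissipates $b(v_{k+1})$, which together with $e_{k+1}$ controls $G[v_{k+1}]$. This suggests giving the list $G[v_0],e_0,G[v_1],e_1,\dots,G[v_s]$ the weights $1,\tau,\tau^2,\dots,\tau^{2s}$:
$$
\Phi=\sum_{k=0}^s\tau^{2k}G[v_k]+\sum_{k=0}^{s-1}\tau^{2k+1}e_k .
$$

**Proposition 3.** *There is $\varepsilon=\varepsilon(s,d,B,Q)\in(0,1]$ such that, at every time at which $X_r\le\varepsilon$,*
$$
X_s^2\lesssim\Phi,\qquad \Phi'\le-cX_s^2,\qquad(\tau\Phi)'\le\|u\|^2 .
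$$

*Proof.* Put
$$
\Psi=\sum_{k=0}^s\tau^{2k}e_k+\sum_{k=1}^s\tau^{2k-1}\|v_k\|^2 .
$$
For small $\varepsilon$ the last term of (13) can be absorbed, so $X_s^2\lesssim\sum_{k=0}^s\tau^{2k}e_k$. With the equivalence in (11), this gives
$$
X_s^2\lesssim\Phi,\qquad X_s^2\lesssim\Psi,\qquad \Phi\lesssim\|u\|^2+\tau\Psi. \tag{15}
$$

Differentiate $\Phi$ using (11) and (14). Since $\tau'=\varepsilon$, the derivatives of the weights contribute
$$
\varepsilon\sum_{k=1}^s2k\,\tau^{2k-1}G[v_k]+\varepsilon\sum_{k=0}^{s-1}(2k+1)\tau^{2k}e_k\lesssim\varepsilon\Psi .
$$
By Lemma 2, the nonlinear errors are at most a constant times
$$
\sum_{k=0}^s\Big(X_r\tau^{2k}e_k+\tau^k\|F_k\|_{H^1}\,\tau^k\|Dv_k\|\Big)+\sum_{k=0}^{s-1}\tau^k\|Q_k\|\,\tau^{k+1}\|p_{k+1}\|\lesssim X_rX_s^2\lesssim\varepsilon\Psi .
$$
The remaining terms are
$$
-\frac12\sum_{k=0}^s\tau^{2k}e_k-2\sum_{k=1}^s\tau^{2k-1}b(v_k)\le-2c\Psi,
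$$
where we used (10) and $\tau\ge1$. Hence, for small $\varepsilon$,
$$
\Phi'\le-c\Psi .
$$
The first two assertions now follow from (15). For the third, decreasing $\varepsilon$ if necessary,
$$
(\tau\Phi)'=\varepsilon\Phi+\tau\Phi'\le C\varepsilon\|u\|^2+(C\varepsilon-c)\tau\Psi\le\|u\|^2 . \qquad∎
$$

## 6. Proof of the theorem

### (a) Global existence

Apply Proposition 3 with $s=r=s_0$. By (8), $X_{s_0}(0)^2+\Phi(0)\lesssim\delta^2$. As long as $X_{s_0}\le\varepsilon$, the function $\Phi$ is nonincreasing, and therefore $X_{s_0}\le C\delta$. If $C\delta<\varepsilon$, continuity shows that this bound holds on all of $[0,T^*)$.

Since $\|Du\|_{W^{1,\infty}}\lesssim X_{s_0}$, a small enough $\delta$ gives $\|Du\|_{W^{1,\infty}}\le\kappa$. Hence $T^*=\infty$. None of these choices involves $L$. Any other solution agrees with $u$ as long as its gradient stays below $2\kappa$, and so, by continuity, for all time.

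Integrating $\Phi'\le-cX_{s_0}^2$ also gives
$$
\int_0^\infty\big(\|\nabla u\|^2+\|Q_0\|\big)\,dt\lesssim\int_0^\infty X_{s_0}^2\,dt<\infty. \tag{16}
$$

### (b) Decay

We first show that
$$
\int_0^\infty\|u\|^2\,dt<\infty. \tag{17}
$$
Put $W(t)=g+\int_0^t(\nabla u+Q_0)\,dt'\in C^1L^2$. By (1) and (H), $\operatorname{div}W=u_t+Bu$. Therefore $y=\|W\|^2+\|u\|^2$ satisfies
$$
y'+2b(u)=2\langle W,Q_0\rangle\le\|Q_0\|(1+y).
$$
By (16) and Gronwall's inequality, $y$ is bounded. Integrating then gives $\int_0^\infty b(u)\,dt<\infty$. Now (10) and (16) give (17).

Next we claim that for $s=s_0,\dots,L-1$, each with its own $\varepsilon$ and $\Phi$,
$$
\sup_{t\ge0}\,(1+t)\big(\Phi+X_s^2\big)<\infty. \tag{18}
$$
Suppose that $X_r\le\varepsilon$ on some half-line $[T,\infty)$. On that half-line, Proposition 3 gives $X_s^2\lesssim\Phi$ and $(\tau\Phi)'\le\|u\|^2$. So (18) follows from (17) and continuity on $[0,T]$.

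For $s=s_0$, part (a) allows $T=0$. For $s>s_0$ we have $r=s-1$. The weights $1+\varepsilon t$ for different $\varepsilon>0$ are comparable, so (18) for $s-1$ gives $X_r(t)\to0$. Thus a suitable $T$ exists, and the claim follows.

Finally take $s=L-1$. By the definitions and (11),
$$
\|v_k\|^2+\|Dv_k\|_{H^{s-k}}^2\lesssim\tau^{-2k}(\Phi+X_s^2)\quad(k\le s),\qquad e_k\le\tau^{-2k-1}\Phi\quad(k<s).
$$
With (18), these are (2) and (3). Sobolev embedding and (2) give (4). Equation (1) gives
$$
\|\Delta u\|\lesssim\|u_{tt}\|+\|u_t\|+\|u\|_{H^{L_0}}\|\nabla u\| .
$$
Each term on the right is $O((1+t)^{-3/2})$, by (2) with $k=0,1$ and (3) with $k=0$. This proves (5).

### (c) The hypotheses on the data

By the Riesz representation theorem, (H) holds if $|\langle f,\varphi\rangle|\le C_f\|\nabla\varphi\|$ for all test functions $\varphi$. Recall that $f\in L^2$.

Under (H1), interpolation gives $f\in L^{2d/(d+2)}$, and the bound follows from Sobolev's inequality $\|\varphi\|_{L^{2d/(d-2)}}\lesssim\|\nabla\varphi\|$.

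Under (H2), it follows from Hardy's inequality $\|\varphi/|x|\|\lesssim\|\nabla\varphi\|$.

Under (H3), $f\in L^1$, and $\hat f$ is Lipschitz with $\hat f(0)=0$. Thus $\hat f/|\xi|$ is bounded for $|\xi|\le1$ and square integrable for $|\xi|\ge1$. The bound follows from Plancherel's theorem. ∎
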